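\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\ox{\otimes}
\def\M{\mathbb M}
\def\tw{\mathsf{tw}}
\def\piL{\sqcap^L}
\def\pibarR{\overline\sqcap^R}

\begin{document}

\title[Hopf modules as subquotients]{Hopf modules over weak multiplier
bialgebras as subquotients of induced modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B\"ohm's Fundamental Theorem of Hopf Modules for a
regular weak multiplier bialgebra that has a left and right full
comultiplication and an antipode. Every Hopf module is shown to be a
subquotient of one induced from the base algebra, and such subquotients are
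shown to be induced themselves. The equivalence with the category of firm
modules over the base algebra, including the explicit inverse functor, then
has to be checked on induced modules only.
\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Larson and Sweedler \cite{LaSw}, \cite[Theorem 4.1.1]{Sw}, a
Hopf module over a Hopf algebra is freely generated by its coinvariants. There
is a version for weak Hopf algebras \cite[Theorem 3.9]{BNS}, and Hopf modules
over multiplier Hopf algebras were studied in \cite{VDZ}. B\"ohm
\cite[Theorem 7.12]{Bo} treated the weak and the non-unital features together.
For a regular weak multiplier bialgebra $A$ with a left and right full
comultiplication, an antipode $S$ and base algebra $L$, she proved that
$(-)\ox_L A$ is an equivalence from firm right $L$-modules to Hopf modules.
Its inverse takes a Hopf module $V$ to a space $V^c$ of coinvariants, which
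are certain maps $A\to V$. The later theorem of B\"ohm and Lack \cite{BL} is
set in braided monoidal categories, but it concerns the non-weak case.

The proof in \cite{Bo} builds the coinvariants of an arbitrary Hopf module
directly, and this takes considerable preparation. Full comodules are made into
bimodules over a base algebra, and the compatibilities of these actions with
the coaction are worked out \cite[Theorem 4.5, Lemmas 4.9 and 4.10]{Bo}. Using
that $S$ is anti-comultiplicative, the coaction is twisted by $S$, and the
result is shown to be a weak inverse of the coaction
\cite[Lemmas 1.7 and 1.8, Theorem 6.3, Lemma 6.4]{Bo}. It then remains to prove
that coinvariants are colinear, that they form a firm module, and that the
inverse of the evaluation map $V^c\ox_L A\to V$ is well defined
\cite[Propositions 7.5 and 7.10, Lemma 7.11]{Bo}.

In this note we prove the same theorem, under the same hypotheses, without
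that preparation. The argument rests on two observations.
\begin{itemize}
\item Every Hopf submodule of an induced module $P\ox_L A$ has the form
$Q\ox_L A$ for a submodule $Q$ of $P$. So subquotients of induced modules are
induced.
\item The action $V\ox A\to V$ of a Hopf module factors through its coaction
map $\lambda:V\ox A\to V\ox A$. So $V$ is a quotient of the image of $\lambda$,
which is a Hopf submodule of the induced module $V\ox A$.
\end{itemize}
Thus every Hopf module is known to be induced before coinvariants are
introduced. On an induced module their properties can be read off from one
formula. We need no bimodule structure on comodules, no weak inverse of
$\lambda$, and no anti-comultiplicativity of $S$.

Both observations have classical ancestors. The first adapts the well-known
argument that a right ideal of a Hopf algebra which is also a right coideal is
zero or everything, and it uses the projection $v\mapsto v_0S(v_1)$ of
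\cite{LaSw,Sw}. The second builds on the familiar fact that
$v\ox a\mapsto v_0\ox v_1a$ untwists the diagonal coaction. The definitions and
the statement of the theorem are B\"ohm's. Some of our auxiliary statements
also occur in \cite{Bo}; we point these out and prove them, so that no result
of \cite{Bo} is assumed. What we do quote is the short list of properties of
$A$ from \cite{BGL} given in Sections \ref{sec:wmba} and \ref{sec:antipode}.
None of them involves comodules, and all of them are used in \cite{Bo} too.

Section \ref{sec:prelims} fixes the setting. The first observation is proven
in Section \ref{sec:induced}. The second one, and the theorem, are proven in
Section \ref{sec:fund}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

We work over a field $k$. The name of a vector space also stands for its
identity map, $\tw$ is the flip of two tensor factors, and $f^{13}$ means $f$
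applied to the first and the third factors. A product of subspaces means the
span of the products of their elements. Sums are suppressed in index notations
such as $\lambda(v\ox a)=v^\lambda\ox a^\lambda$.

Let $A$ be an algebra, possibly without unit, whose multiplication $\mu$ is
surjective and non-degenerate, and let $\M(A)$ be its multiplier algebra. Let
$X$ be a vector space and $y\in X\ox A$. If $y(1\ox a)=0$ for all $a\in A$, or
$(1\ox a)y=0$ for all $a\in A$, then $y=0$, as one sees by expanding $y$ in a
basis of $X$. Likewise a multiplier is determined by its products with the
elements $a\in A$ on either side. We refer to both facts as {\em cancelling}
$a$.

\subsection{Weak multiplier bialgebra}\label{sec:wmba}

A regular weak multiplier bialgebra \cite[Definitions 2.1 and 2.3]{BGL} is an
algebra $A$ as above with a multiplicative linear map
$\Delta:A\to\M(A\ox A)$, an idempotent $E\in\M(A\ox A)$ and a linear map
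$\epsilon:A\to k$, subject to certain axioms. These require the maps
\begin{align*}
T_1(a\ox b)&=\Delta(a)(1\ox b), & T_2(a\ox b)&=(a\ox 1)\Delta(b),\\
T_3(a\ox b)&=(1\ox b)\Delta(a), & T_4(a\ox b)&=\Delta(b)(a\ox 1)
\end{align*}
to take values in $A\ox A$. We write $T_i(a\ox b)=a^i\ox b^i$. Of the other
axioms and their immediate consequences, we use
\begin{gather}
(T_2\ox A)(A\ox T_1)=(A\ox T_1)(T_2\ox A),\label{eq:coass}\\
(\epsilon\ox A)T_1=\mu,\qquad (A\ox\epsilon)T_4=\mu\,\tw,\label{eq:counit}\\
E\Delta(a)=\Delta(a)=\Delta(a)E.\label{eq:E}
\end{gather}
The comultiplication is {\em right full} if the elements
$(A\ox\omega)T_1(a\ox b)$ span $A$, where $a,b\in A$ and $\omega$ is a linear
functional on $A$. It is {\em left full} if the elements
$(\omega\ox A)T_2(a\ox b)$ do.

\smallskip
{\em From now on, $A$ is a regular weak multiplier bialgebra whose
comultiplication is left and right full and which has an antipode.}
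\smallskip

There are linear maps $\piL,\pibarR:A\to\M(A)$ determined by
$$
\piL(a)b=(\epsilon\ox A)(E(a\ox b)),\qquad
\pibarR(b)a=(A\ox\epsilon)(E(a\ox b)).
$$
By \eqref{eq:counit} and \eqref{eq:E} they satisfy
\begin{equation}\label{eq:pi}
\piL(a^1)b^1=ab,\qquad \pibarR(b^4)a^4=ba.
\end{equation}
Put $L:=\piL(A)$. We quote the following two facts.
\begin{itemize}
\item[(B1)] $L$ is a subalgebra of $\M(A)$ with local units, and its
multiplication has an $L$-bimodule section $\delta:L\to L\ox L$. These are the
left-handed forms of \cite[Proposition 4.3~(3) and Theorem 4.6~(2)]{BGL}.
\item[(B2)] $\Delta(la)=(l\ox 1)\Delta(a)$ and $\Delta(ra)=(1\ox r)\Delta(a)$
for $a\in A$, $l\in L$ and $r\in\pibarR(A)$; see
\cite[Lemma 3.3 and Theorem 3.13]{BGL}.
\end{itemize}

A right $L$-module $P$ is {\em firm} if the action induces a bijection
$P\ox_L L\to P$. Because of the local units, this is equivalent to $PL=P$, and
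also to every finite subset of $P$ being fixed pointwise by some element of
$L$. Hence submodules and quotients of firm modules are firm. The same holds
for left modules. In particular, $A$ is a firm left $L$-module, since $LA=A$
by \eqref{eq:pi}.

\subsection{The antipode}\label{sec:antipode}

The antipode is a linear map $S:A\to\M(A)$ as in \cite[Theorem 6.8]{BGL}. Its
existence is used only through the following facts.
\begin{itemize}
\item[(S1)] There is a linear map $R_1:A\ox A\to A\ox A$ such that
$$
T_1R_1(z)=Ez,\qquad R_1T_1(a\ox bc)=a\pibarR(b^4)\ox c^4
$$
for $z\in A\ox A$ and $a,b,c\in A$, where $T_4(c\ox b)=c^4\ox b^4$; see
\cite[(6.5) and Theorem 6.8]{BGL}.
\item[(S2)] $\mu(A\ox S)T_2(a\ox b)=a\piL(b)$ and $S(ab)=S(b)S(a)$ for
$a,b\in A$, and $S(A)A=A$; see
\cite[(6.14), Theorem 6.12 and Proposition 6.13]{BGL}.
\end{itemize}
Part (2) of the next lemma appears in the proof of \cite[Lemma 7.11]{Bo}.

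\begin{lemma}\label{lem:A}
The following assertions hold.
\begin{itemize}
\item[(1)] $T_3\tw$ vanishes on the kernel of $T_1$.
\item[(2)] $\mu(A\ox S)T_3(a\ox b)=\piL(a)S(b)$ for all $a,b\in A$.
\item[(3)] $\piL(la)=l\piL(a)$ for all $l\in L$ and $a\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By (S1), (B2) and \eqref{eq:pi},
$$
T_3\tw R_1T_1(a\ox bc)=(1\ox a\pibarR(b^4))\Delta(c^4)
=(1\ox a)\Delta(bc)=T_3\tw(a\ox bc).
$$
Since $\mu$ is surjective, $T_3\tw$ factors through $T_1$.

(2) For $d\in A$ we have $(d\ox 1)T_3(a\ox b)=(1\ox b)T_2(d\ox a)$. So by (S2),
$$
d\,\mu(A\ox S)T_3(a\ox b)=d^2S(ba^2)=d^2S(a^2)S(b)=d\piL(a)S(b).
$$
Cancel $d$.

(3) By (B2), $T_2(d\ox la)=T_2(dl\ox a)$. Apply $\mu(A\ox S)$ and cancel $d$.
\end{proof}

\subsection{Comodules and Hopf modules}

We recall \cite[Definitions 2.2, 2.9, 4.2 and 7.1]{Bo}. A {\em right comodule}
is a vector space $V$ with linear maps $\lambda,\varrho:V\ox A\to V\ox A$ such
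that, with the abbreviation $\Lambda:=(\lambda\ox A)\lambda^{13}$,
\begin{align}
(1\ox a)\lambda(v\ox b)&=\varrho(v\ox a)(1\ox b),\label{eq:comp}\\
\Lambda(v\ox Ez)&=\Lambda(v\ox z),\label{eq:norm}\\
\Lambda(V\ox T_1)&=(V\ox T_1)(\lambda\ox A)\label{eq:pent}
\end{align}
for $v\in V$, $a,b\in A$ and $z\in A\ox A$. It is {\em full} if the elements
$(V\ox\omega)\lambda(v\ox a)$, with $\omega$ a linear functional on $A$, span
$V$. A {\em comodule morphism} is a linear map $f$ such that $f\ox A$
intertwines the maps $\lambda$. By \eqref{eq:comp} and cancellation, $f\ox A$
then intertwines the maps $\varrho$ as well. Also
\begin{equation}\label{eq:lin}
\lambda(v\ox bc)=\lambda(v\ox b)(1\ox c),
\end{equation}
because left multiplication by $1\ox a$ takes both sides to
$\varrho(v\ox a)(1\ox bc)$.

A {\em Hopf module} is a full right comodule $V$ which is also a right
$A$-module. The action $\cdot:V\ox A\to V$ is required to be surjective, to be
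non-degenerate (that is, $v\cdot A=0$ implies $v=0$), and to satisfy
\begin{align}
\lambda(\cdot\ox A)&=(\cdot\ox A)\lambda^{13}(V\ox T_1),\label{eq:Hl}\\
\varrho(\cdot\ox A)&=(\cdot\ox A)(V\ox T_3)\varrho^{13}.\label{eq:Hr}
\end{align}
These two conditions are equivalent. Indeed, by \eqref{eq:comp} and
cancellation, each says that
$\varrho(v\cdot a\ox c)(1\ox b)=v^\varrho\cdot a^1\ox c^\varrho b^1$ for all
$v\in V$ and $a,b,c\in A$. Morphisms of Hopf modules are the $A$-linear
comodule morphisms.

\section{Induced Hopf modules and their submodules}\label{sec:induced}

We begin with the construction of the functor $(-)\ox_L A$, which follows
\cite[Example 2.4 and Proposition 7.4]{Bo}. We then determine the Hopf
submodules of its values.

\begin{lemma}\label{lem:exact}
Let $P$ be a firm right $L$-module. The right $A$-module $P\ox_L A$ is
non-degenerate, and for every submodule $Q$ of $P$ the sequence
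$$
0\to Q\ox_L A\to P\ox_L A\to (P/Q)\ox_L A\to 0
$$
is exact.
\end{lemma}

\begin{proof}
Write $\delta(l)=l_1\ox l_2$. By (B1), the map
$$
P\ox_L A\cong P\ox_L L\ox_L A\to P\ox A,\qquad pl\ox_L a\mapsto pl_1\ox l_2a
$$
is a right $A$-linear section of the canonical projection, and it is natural
in $P$. So $P\ox_L A$ is non-degenerate because $P\ox A$ is, and
$Q\ox_L A\to P\ox_L A$ is injective because $Q\ox A\to P\ox A$ is. The rest is
right exactness of the tensor product.
\end{proof}

\begin{proposition}\label{prop:induced}
The maps $\mu$, $\lambda=T_1$ and $\varrho=T_3$ make $A$ a Hopf module. For a
firm right $L$-module $P$, the maps $P\ox_L\mu$, $P\ox_L T_1$ and $P\ox_L T_3$
make $P\ox_L A$ a Hopf module, functorially in $P$.
\end{proposition}

\begin{proof}
For $V=A$, both sides of \eqref{eq:comp} equal $(1\ox a)\Delta(v)(1\ox b)$.
Condition \eqref{eq:Hl} is the multiplicativity of $\Delta$, and fullness is
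the right fullness of $\Delta$. For $d,v\in A$ and $z=b\ox c$, we get from
\eqref{eq:coass} that
\begin{align*}
(d\ox 1\ox 1)\Lambda(v\ox z)
&=\big((T_2\ox A)(A\ox T_1)(d\ox v\ox c)\big)(1\ox b\ox 1)\\
&=d^2\ox\Delta(v^2)z.
\end{align*}
By linearity this holds for all $z\in A\ox A$. By \eqref{eq:E}, the last
expression is unchanged if $z$ is replaced by $Ez$. For $z=T_1(b\ox c)$ it
equals
$$
d^2\ox T_1(v^2b\ox c)=(d\ox 1\ox 1)\big((A\ox T_1)(T_1(v\ox b)\ox c)\big).
$$
Cancelling $d$ gives \eqref{eq:norm} and \eqref{eq:pent}.

By (B2), the maps $\mu$, $T_1$ and $T_3$ are left $L$-linear, with $L$ acting
on the first factor. So they induce maps on $P\ox_L A$, natural in $P$. These
inherit the above identities, the fullness and the surjectivity of the action.
Non-degeneracy holds by Lemma \ref{lem:exact}.
\end{proof}

We call a Hopf module {\em induced} if it is isomorphic to $P\ox_L A$ for some
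firm $P$.

\begin{lemma}\label{lem:theta}
For a firm right $L$-module $P$, there is a surjective linear map
$$
\theta:P\ox_L A\to P,\qquad p\ox_L c\mapsto p\piL(c).
$$
For all $w\in P\ox_L A$ and $a,b\in A$, it satisfies
\begin{align}
\theta(w)\ox_L S(b)a&=w^\varrho\cdot S(b^\varrho)a,\label{eq:theta1}\\
\theta(w^\lambda)\ox_L a^\lambda&=w\cdot a.\label{eq:theta2}
\end{align}
\end{lemma}

\begin{proof}
The map is well defined by Lemma \ref{lem:A}~(3), and it is surjective since
$PL=P$. Let $w=p\ox_L c$. Both sides of \eqref{eq:theta1} equal
$p\ox_L\piL(c)S(b)a$, by Lemma \ref{lem:A}~(2). The left side of
\eqref{eq:theta2} is $p\ox_L\piL(c^1)a^1$, which is $p\ox_L ca$ by
\eqref{eq:pi}.
\end{proof}

Call a subspace $N$ of a Hopf module {\em stable} if $N\cdot A\subseteq N$ and
$\lambda(N\ox A)\subseteq N\ox A$. No fullness or surjectivity is required
of $N$.

\begin{proposition}\label{prop:sub}
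Let $P$ be a firm right $L$-module. Every stable subspace $N$ of $P\ox_L A$
equals $Q\ox_L A$ for some submodule $Q$ of $P$. Consequently, $N$ and
$(P\ox_L A)/N$ are induced Hopf modules with respect to the inherited
structure maps.
\end{proposition}

\begin{proof}
Put $W:=P\ox_L A$, and consider the $L$-submodule
$$
Q:=\{p\in P\ |\ p\ox_L a\in N\textrm{ for all }a\in A\}.
$$
By Lemma \ref{lem:exact} we may regard $Q\ox_L A$ as a subspace of $W$. It is
contained in $N$.

Conversely, let $n\in N$. By \eqref{eq:comp}, $\varrho(n\ox b)(1\ox c)$ lies in
$N\ox A$ for all $b,c\in A$. Cancelling $c$ in $(W/N)\ox A$ gives
$\varrho(n\ox b)\in N\ox A$. So \eqref{eq:theta1} and $S(A)A=A$ show that
$\theta(N)\subseteq Q$. Then \eqref{eq:theta2} shows that
$n\cdot A\subseteq Q\ox_L A$. But $W/(Q\ox_L A)\cong(P/Q)\ox_L A$ is a
non-degenerate $A$-module by Lemma \ref{lem:exact}. Hence $n\in Q\ox_L A$.

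The last claim follows because the maps in the exact sequence of Lemma
\ref{lem:exact} are morphisms of Hopf modules.
\end{proof}

\section{The Fundamental Theorem}\label{sec:fund}

To apply Proposition \ref{prop:sub} to an arbitrary Hopf module, we need two
identities for comodules. They are variants of
\cite[Proposition 2.1~(4.f) and Proposition 2.6~(1)]{Bo}.

\begin{lemma}\label{lem:Lambda}
For a right comodule $V$, and for all $v\in V$, $b\in A$ and $z\in A\ox A$,
\begin{itemize}
\item[(1)] $(1\ox\Delta(b))\Lambda(v\ox z)=v^\varrho\ox\Delta(b^\varrho)z$,
\item[(2)] $(V\ox\epsilon\ox A)\Lambda(v\ox z)
=\lambda\big(v\ox(\epsilon\ox A)(Ez)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, \eqref{eq:E} and $E^2=E$, none of the four expressions
changes if $z$ is replaced by $Ez=T_1R_1(z)$. So we may assume that
$z=T_1(c\ox d)$. Then $\Lambda(v\ox z)=v^\lambda\ox T_1(c^\lambda\ox d)$ by
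\eqref{eq:pent}. Now (1) reads
$$
v^\lambda\ox T_1(bc^\lambda\ox d)=v^\varrho\ox T_1(b^\varrho c\ox d),
$$
which holds by \eqref{eq:comp}. By \eqref{eq:counit}, (2) reads
$v^\lambda\ox c^\lambda d=\lambda(v\ox cd)$, which is \eqref{eq:lin}.
\end{proof}

\begin{lemma}\label{lem:kernel}
The action $V\ox A\to V$ of a Hopf module vanishes on the kernel of $\lambda$.
\end{lemma}

\begin{proof}
Suppose that $\sum_i\lambda(v_i\ox a_i)=0$, and put $u:=\sum_i v_i\cdot a_i$.
Since $\Lambda=(\lambda\ox A)\lambda^{13}$, we have
$\sum_i\Lambda(v_i\ox c\ox a_i)=0$ for all $c\in A$. Apply Lemma
\ref{lem:Lambda}~(1) and cancel $c$ to obtain
$$
\sum_i(V\ox T_1)\big(\varrho(v_i\ox b)\ox a_i\big)=0
\qquad\textrm{for all }b\in A.
$$
By \eqref{eq:Hr} and Lemma \ref{lem:A}~(1), it follows that
$$
\varrho(u\ox b)
=\sum_i(\cdot\ox A)(V\ox T_3\tw)\big(\varrho(v_i\ox b)\ox a_i\big)=0.
$$
So $\lambda(u\ox A)=0$, by \eqref{eq:comp} and cancellation.

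By fullness we can write $u=\sum_j(V\ox\omega_j)\lambda(w_j\ox b_j)$. As $A$ is
a firm left $L$-module, there is $e\in A$ with $\piL(e)b_j=b_j$ for all $j$.
Then Lemma \ref{lem:Lambda}~(2) gives
\begin{align*}
0=(V\ox\epsilon)\lambda(u\ox e)
&=\sum_j(V\ox\epsilon\ox\omega_j)\Lambda(w_j\ox e\ox b_j)\\
&=\sum_j(V\ox\omega_j)\lambda(w_j\ox\piL(e)b_j)=u.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:all}
Every Hopf module $V$ is induced.
\end{proposition}

\begin{proof}
Equip $V\ox A$ with the structure maps $V\ox\mu$, $V\ox T_1$ and $V\ox T_3$.
Since $L\ox_L A\cong A$, this is the Hopf module induced by the firm module
$V\ox L$. Let $N\subseteq V\ox A$ be the image of the map $\lambda$ of $V$. It
is stable by \eqref{eq:lin} and \eqref{eq:pent}. So $N$ is an induced Hopf
module by Proposition \ref{prop:sub}.

By Lemma \ref{lem:kernel} there is a linear map
$$
\phi:N\to V,\qquad \lambda(v\ox a)\mapsto v\cdot a.
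$$
It is surjective because the action is, and it is $A$-linear by
\eqref{eq:lin}. It is a comodule morphism, because $\lambda\ox A$ maps onto
$N\ox A$ and
\begin{align*}
(\phi\ox A)(V\ox T_1)(\lambda\ox A)
&\stackrel{\eqref{eq:pent}}=(\cdot\ox A)\lambda^{13}(V\ox T_1)\\
&\stackrel{\eqref{eq:Hl}}=\lambda(\cdot\ox A)
=\lambda(\phi\ox A)(\lambda\ox A).
\end{align*}
Since $\ker(\phi\ox A)=(\ker\phi)\ox A$, the subspace $\ker\phi$ of $N$ is
therefore stable. Applying Proposition \ref{prop:sub} once more, we conclude
that $V\cong N/\ker\phi$ is induced.
\end{proof}

We can now prove \cite[Theorem 7.12]{Bo}. Parts (1) and (2) below establish
the existence of the coinvariant functor, exactly as it is defined in
\cite[Proposition 7.5, Definition 7.9 and Proposition 7.10]{Bo}.

\begin{theorem}\label{thm:fund}
Let $A$ be a regular weak multiplier bialgebra whose comultiplication is left
and right full and which has an antipode $S$.
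\begin{itemize}
\item[(1)] For every Hopf module $V$ and every $v\in V$, there is a unique
morphism of Hopf modules $\varpi_V(v):A\to V$ such that
\begin{equation}\label{eq:varpi}
\varpi_V(v)(S(b)a)=v^\varrho\cdot S(b^\varrho)a
\qquad\textrm{for all }a,b\in A.
\end{equation}
\item[(2)] The space $V^c:=\varpi_V(V)$ is a firm right $L$-module via
$(gl)(a):=g(la)$. With $f^c(g):=fg$ for morphisms $f$, this defines a functor
$(-)^c$.
\item[(3)] For firm right $L$-modules $P$ and Hopf modules $V$, the maps
\begin{align*}
\eta_P&:P\to(P\ox_L A)^c, & p&\mapsto p\ox_L(-),\\
\xi_V&:V^c\ox_L A\to V, & g\ox_L a&\mapsto g(a)
\end{align*}
are natural isomorphisms, and
$\xi_V^{-1}(v\cdot a)=\varpi_V(v^\lambda)\ox_L a^\lambda$.
\end{itemize}
Thus $(-)\ox_L A$ and $(-)^c$ are mutually inverse equivalences between the
category of firm right $L$-modules and the category of Hopf modules over $A$.
\end{theorem}

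\begin{proof}
Uniqueness in (1) follows from $S(A)A=A$. The claims about a single Hopf module
$V$ are phrased in terms of its structure maps, so they are invariant under
isomorphism. By Proposition \ref{prop:all}, it suffices to prove them for
$V=P\ox_L A$.

For $p\in P$, the map $\eta_P(p)=p\ox_L(-):A\to V$ is a morphism of Hopf
modules by construction, and $\eta_P(pl)=\eta_P(p)l$. If $\eta_P(p)=0$, then
$pL=\theta(p\ox_L A)=0$, and so $p=0$. Identity \eqref{eq:theta1} says that
$$
\varpi_V:=\eta_P\,\theta
$$
satisfies \eqref{eq:varpi}. This proves (1). Since $\theta$ is surjective,
$V^c=\eta_P(P)$. Hence $V^c$ is a firm $L$-module and $\eta_P:P\to V^c$ is an
isomorphism. The composite $\xi_V(\eta_P\ox_L A)$ is the identity of $V$, so
$\xi_V$ is an isomorphism of Hopf modules with inverse $\eta_P\ox_L A$.
Applying this inverse to \eqref{eq:theta2} gives the stated formula for
$\xi_V^{-1}$.

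Finally, let $f:V\to V'$ be any morphism of Hopf modules. By
\eqref{eq:varpi}, $f\varpi_V(v)=\varpi_{V'}(f(v))$. So composition with $f$
maps $V^c$ to $V^{\prime c}$, and it is clearly $L$-linear. The naturality of
$\eta$ and $\xi$ is immediate from their definitions.
\end{proof}

\begin{remark}
The coinvariants can also be described without the antipode. Let $H$ be the
right $L$-module of all Hopf module morphisms $A\to V$. By Lemma
\ref{lem:A}~(2), $\varpi_A(a)$ is left multiplication by $\piL(a)$. So for
$g\in H$ we have $g\piL(a)=g\varpi_A(a)=\varpi_V(g(a))\in V^c$. Therefore
$V^c=V^cL\subseteq HL\subseteq V^c$. That is, $V^c=HL$ is the largest firm
submodule of $H$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bo}
G. B\"ohm, {\em Comodules over weak multiplier bialgebras},
Internat. J. Math. 25 (2014), 1450037. Numbering as in arXiv:1311.2730.

\bibitem{BGL}
G. B\"ohm, J. G\'omez-Torrecillas and E. L\'opez-Centella,
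{\em Weak multiplier bialgebras},
Trans. Amer. Math. Soc. 367 (2015), 8681--8721; arXiv:1306.1466.
Numbering as quoted in \cite{Bo}.

\bibitem{BL}
G. B\"ohm and S. Lack, {\em Multiplier Hopf monoids},
Algebr. Represent. Theory 20 (2017), 1--46; arXiv:1511.03806.

\bibitem{BNS}
G. B\"ohm, F. Nill and K. Szlach\'anyi,
{\em Weak Hopf algebras I. Integral theory and $C^*$-structure},
J. Algebra 221 (1999), 385--438.

\bibitem{LaSw}
R. G. Larson and M. E. Sweedler,
{\em An associative orthogonal bilinear form for Hopf algebras},
Amer. J. Math. 91 (1969), 75--94.

\bibitem{Sw}
M. E. Sweedler, {\em Hopf Algebras}, W. A. Benjamin, New York, 1969.

\bibitem{VDZ}
A. Van Daele and Y. Zhang,
{\em Galois theory for multiplier Hopf algebras with integrals},
Algebr. Represent. Theory 2 (1999), 83--106.

\end{thebibliography}

\end{document}
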